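\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\cl}{Cl}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gdim}{G-dim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\Cpd}{C\text{-}\mathrm{pd}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\ov}{\overline}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
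\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{innercustomtheorem}{Theorem}
\newenvironment{customtheorem}[1]
 {\renewcommand\theinnercustomtheorem{#1}\innercustomtheorem}
 {\endinnercustomtheorem}
\newtheorem{innercustomcorollary}{Corollary}
\newenvironment{customcorollary}[1]
 {\renewcommand\theinnercustomcorollary{#1}\innercustomcorollary}
 {\endinnercustomcorollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{example}[theorem]{Example}
\newtheorem{para}[theorem]{}
\newtheorem{question}[theorem]{Question}
\newtheorem{setup}[theorem]{Setup}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[An exact freeness criterion via Hom and Ext]{An exact freeness criterion via Hom and Ext, and applications to the Auslander-Reiten conjecture}
\author{Claude}
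\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ and $N$ be nonzero finitely generated modules over a local ring $R$ of depth $t$, and let $C$ be semidualizing. Assume that $\Hom_R(M,N)$ has finite $C$-projective dimension and that $\Ext^i_R(M,N)=0$ for $1\le i\le t$. We show that $M$ is free exactly when one Yoneda pairing attached to $N$ is nonzero. This extends the main freeness theorem of Dey and Ghosh to modules $N$ of arbitrary depth, and settles a question of Ghosh and Takahashi. For $N=M$ we prove, with no further hypothesis, that $\End_R(M)$ is an Azumaya algebra. The Auslander-Reiten conjecture for modules whose endomorphism ring has finite projective dimension is then reduced to the associated primes of $R$. In particular, it holds for these modules over every reduced ring.
\end{abstract}

\maketitle

\section{Introduction}

\begin{setup}
Rings are commutative and Noetherian, apart from the endomorphism algebras that occur. Modules are finitely generated, apart from the terms of injective resolutions. When $R$ is local, $\fm$ is its maximal ideal, $k$ its residue field, and $t:=\depth(R)$.
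\end{setup}

This paper asks when a module $M$ must be free, given that $\Hom_R(M,N)$ has finite homological dimension and that the first few modules $\Ext^i_R(M,N)$ vanish. The motivation is the following conjecture.

\begin{conjecture}[Auslander-Reiten \cite{AR75}]\label{ARC}
An $R$-module $M$ with $\Ext^{>0}_R(M,M\oplus R)=0$ is projective.
\end{conjecture}

A counterexample over a noncommutative Artin algebra was recently announced in \cite{OAI}. To our knowledge, the commutative case remains open.

For a semidualizing module $C$, write $\Cpd(H):=\pd_R\Hom_R(C,H)$. Following work of Dao-Eghbali-Lyle \cite{DEL21} and Ghosh-Takahashi \cite{GT21}, Dey and Ghosh proved the next result, in which $t(M)$ is the torsion submodule of $M$.

\begin{theorem}[{\cite[Thm.~5.18]{DG}}]\label{DG}
Let $R$ be local, and let $N\cong F\oplus\Omega Y$ with $F$ free and $\depth(Y)\ge t$. If $\Hom_R(M,N)$ is nonzero of finite $C$-projective dimension and $\Ext_R^{1\le i\le t-1}(M,N)=0$, then $N$ is free, $C\cong R$, and $M/t(M)$ is free.
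\end{theorem}

(The statement in \cite{DG} only asks that $\depth(F)\ge t$. Its proof uses that $F$ is free, and the choice $M=N=F=\omega$ shows that this is needed.) With the additional vanishing of $\Ext^t_R(M,N)$, the module $M$ is itself free \cite[Cor.~6.7]{DG}.

The hypothesis on $N$ forces $\depth(N)\ge t$. The same restriction appears in the injective analogue \cite[Thm.~2.5]{GT21}, and Ghosh and Takahashi asked whether it is needed there.

\begin{question}\cite[Ques.~2.9]{GT21}\label{qGT}
Let $M,N$ be nonzero modules over a local ring of dimension $d$, with $\Ext_R^{1\le i\le d}(M,N)=0$ and $\id_R\Hom_R(M,N)<\infty$. Is $M$ free, and $\id_R(N)$ finite, even when $\depth(N)<d$?
\end{question}

Theorems 4.1 and 4.2 of \cite{DG} give this conclusion if also $\Ext_R^{1\le i\le d}(M,R)=0$. The case where all higher Ext modules vanish follows from Foxby's formulas \cite{Fo77}; see also \cite{ZG}. On the projective side, Kimura \cite{Ki} treats modules $N$ already known to have finite projective dimension.

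Our first theorem replaces the hypothesis on $N$ by a necessary and sufficient one. We call a module $N$ of depth $s\le t$ \emph{$C$-detectable} if the Yoneda pairing
\[
\Ext_R^{t-s}(N,C)\times\Ext_R^s(k,N)\longrightarrow\Ext_R^t(k,C)
\]
is nonzero.

\begin{customtheorem}{\ref{thm:main}}
Let $R$ be local, $C$ semidualizing, and $M,N$ nonzero modules with
\[
\Cpd(\Hom_R(M,N))<\infty\quad\text{and}\quad\Ext_R^{1\le i\le t}(M,N)=0.
\]
Then $M$ is free if and only if $N$ is $C$-detectable, and in that case $\Cpd(N)<\infty$. If $N$ is $R$-detectable, then $M$ is free and $C\cong R$.
\end{customtheorem}

Every nonzero module of finite G-dimension is $R$-detectable, whatever its depth. Over a Cohen-Macaulay ring with canonical module $\omega$, every nonzero module is $\omega$-detectable, so Question~\ref{qGT} has a positive answer (Corollary~\ref{cor:GT}). The number $t$ of vanishing Ext modules is optimal. A companion result with $t-1$ of them, Theorem~\ref{thm:t-1}, contains Theorem~\ref{DG}.

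Detectability is hard to check in the situation of Conjecture~\ref{ARC}, where one knows instead that $\Ext^{>0}_R(M,R)=0$. Our second theorem uses a hypothesis of this kind and asks nothing of $N$ beyond its depth.

\begin{customtheorem}{\ref{thm:rank}}
Let $R$ be local, $C$ semidualizing, $M$ a nonzero module having a rank, and $N$ a module of depth $t$. If $\Cpd(\Hom_R(M,N))<\infty$ and $\Ext_R^{1\le i\le t}(M,N\oplus C)=0$, then $M$ is free and $N$ is a direct sum of copies of $C$.
\end{customtheorem}

The third theorem describes the case $N=M$ with no side condition.

\begin{customtheorem}{\ref{thm:Az}}
Let $R$ be local and $M\neq0$. If $\Cpd(\End_R(M))<\infty$ for some semidualizing $C$, and $\Ext_R^{1\le i\le t}(M,M)=0$, then $C\cong R$, $\depth(M)=t$, and $\End_R(M)$ is an Azumaya $R$-algebra. After a local \'etale extension, $M$ is a direct sum of copies of one $t$-semidualizing module.
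\end{customtheorem}

Conjecture~\ref{ARC} was known for modules with $\pd_R\End_R(M)<\infty$ when $M$ has finite G-dimension \cite[Cor.~6.9]{DG}, or when $M^*$ does; see \cite{GS} for this result and for extensions to complete intersection dimension. Related results cover maximal Cohen-Macaulay modules over normal domains \cite[Thm.~3.16]{DEL21} or of rank one \cite{GoT17}, and graded modules over reduced Gorenstein rings \cite{Ly}. We show that only the associated primes matter.

\begin{customcorollary}{\ref{cor:ARC}}
Let $M$ be a module over a ring $R$ with $\pd_R\End_R(M)<\infty$ and $\Ext_R^{>0}(M,M\oplus R)=0$. If $M_\fp$ is torsionless for every $\fp\in\Ass(R)$, then $M$ is projective. In particular, this holds whenever $R$ is generically Gorenstein, for instance reduced.
\end{customcorollary}

For $M=\omega$ this is the generically Gorenstein case of Tachikawa's conjecture, due to Avramov-Buchweitz-\c{S}ega \cite{ABS05} and Hanes-Huneke \cite{HH05}. We have not been able to remove the condition at the associated primes. Corollary~\ref{cor:equiv} shows that removing it is equivalent to the depth zero case of the semidualizing form of Tachikawa's conjecture \cite[Ques.~1.2]{FST}, which we leave open.

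Section~\ref{sec:prel} fixes notation and records the tools. Section~\ref{sec:det} studies detectable modules. The three theorems above are proved in Sections~\ref{sec:main}, \ref{sec:rank} and \ref{sec:end} respectively. Section~\ref{sec:cl} answers a question of Se on divisor class groups.

\section{Preliminaries}\label{sec:prel}

In Sections~\ref{sec:prel}--\ref{sec:rank}, the ring $R$ is local and $C$ is a semidualizing module. We write $X^*:=\Hom_R(X,R)$ and $\ov X:=X\otimes_Rk$, and we set $\depth(0)=\infty$. Complexes are indexed cohomologically, with $X_a:=X^{-a}$.

\begin{para}\label{para:sd}
A module $D$ is \emph{$n$-semidualizing} if $\End_R(D)\cong R$ and $\Ext_R^{1\le i\le n}(D,D)=0$. It is \emph{semidualizing} if this holds for all $n$. One has $\depth(C)=t$ and $\Ass(C)=\Ass(R)$.

Suppose that $\Cpd(H)<\infty$, and let $P$ be the minimal free resolution of $\Hom_R(C,H)$. Then $\Ext_R^{>0}(C,H)=0$, and $C\otimes_RP$ is a resolution of $H$; see \cite[1.9 and Thm.~2.8]{TW}. For $C=R$, the invariant $\Cpd$ is the projective dimension. If $R$ is Cohen-Macaulay and $C=\omega$, it is finite exactly when the injective dimension is \cite[9.6.5]{BH93}.
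\end{para}

\begin{para}\label{para:min}
By a \emph{minimal complex} we mean a complex $G$ of finite free modules with $G^j=0$ for $j\ll0$ and $\partial(G)\subseteq\fm G$. The functor $-\otimes_RG$ preserves quasi-isomorphisms between complexes that vanish in degrees $\ll0$, since each degree involves only finitely many terms of $G$.

Let $J$ be the minimal injective resolution of a module $N$. Then $J\otimes_RG$ is an injective resolution of $N\otimes_RG$, and $\Hom_R(k,J\otimes_RG)=\Hom_R(k,J)\otimes_k\ov G$ has zero differential. Hence
\begin{equation}\label{eq:K}
\Ext^n_R(k,N\otimes_RG)=\bigoplus_j\Ext_R^{n-j}(k,N)\otimes_k\ov{G^j}.
\end{equation}
This decomposition is natural for chain maps of minimal complexes. Up to sign, it is also natural for classes in $\Ext_R^g(N,N')$, represented by chain maps $J\to J'[g]$. Taking $N=C$, we get $\depth(H)=t-\Cpd(H)$ whenever $H\ne0$ and $\Cpd(H)<\infty$.
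\end{para}

\begin{para}\label{para:fox}
Let $P$ and $G$ be minimal complexes with $P$ bounded, and let $I$ be an injective resolution of $C$. As $R\to\Hom_R(C,I)$ is a quasi-isomorphism, so is
\[
\Hom_R(P,G)\longrightarrow\Hom_R(P,\Hom_R(C,I)\otimes_RG)\cong\Hom_R(C\otimes_RP,I\otimes_RG).
\]
Thus $\RHom_R(C\otimes_RP,C\otimes_RG)\simeq\Hom_R(P,G)$. In particular, each morphism $C\otimes_RP\to C\otimes_RG$ in the derived category equals $1\otimes\psi$ for a chain map $\psi\colon P\to G$.
\end{para}

The next lemma is a truncated form of Foxby's formula for Bass numbers \cite{Fo77}. Its lowest degree appears in \cite[Lem.~2.1]{GoT17} and \cite[Prop.~3.4]{DG}.

\begin{lemma}\label{lem:rho}
Let $F$ be the minimal free resolution of $M$, and assume that $\Ext_R^{1\le i\le n}(M,N)=0$ for some $n\ge0$. The natural map $\Hom_R(M,N)\to\Hom_R(F,N)=N\otimes_RF^*$ induces maps
\[
\rho^i\colon\Ext^i_R(k,\Hom_R(M,N))\longrightarrow\bigoplus_{a\ge0}\Ext_R^{i-a}(k,N)\otimes_k\ov{F_a^*}
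\]
that are bijective for $i\le n$ and injective for $i=n+1$. If $\depth(N)\ge i$, then $\rho^i$ is the map induced by the inclusion $\Hom_R(M,N)\subseteq\Hom_R(F_0,N)$.
\end{lemma}

\begin{proof}
The cone of the natural map has no cohomology in degrees $\le n$, so $\Ext^i_R(k,-)$ vanishes on it for $i\le n$. Now apply \eqref{eq:K}. If $\depth(N)\ge i$, only the term $a=0$ survives, and it is picked out by the chain map $F^*\to F_0^*$.
\end{proof}

\begin{para}\label{para:Az}
We need the following facts on Azumaya algebras; see \cite[Ch.~II]{DI71} and \cite[Ch.~III, IV]{KO74}. Let $E$ be a module-finite algebra over a ring $S$.
\begin{enumerate}[(1)]
\item Suppose that $E/\fn E$ is central simple over $S/\fn$ for each maximal ideal $\fn$. If $E$ has center $S$, or is projective over $S$, then $E$ is Azumaya. An Azumaya algebra is projective over $S$.
\item An Azumaya algebra of constant rank $a^2$ becomes isomorphic to $\Mat_a$ over some faithfully flat \'etale extension. It is already a matrix algebra if $S$ is Artinian with algebraically closed residue fields.
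\item An Azumaya algebra $E$ has a canonical element $\gamma\in E\otimes_SE$, its \emph{Goldman element}, which is compatible with base change. If $E=\End_S(V)$ with $V$ free, then $\gamma$ interchanges the two factors of $V\otimes_SV$.
\end{enumerate}
\end{para}

\section{Detectable modules}\label{sec:det}

\begin{definition}
Let $N$ be a module of depth $s\le t$. We say that $\alpha\in\Ext_R^s(k,N)$ is \emph{detected by $C$} if the Yoneda product $\nu\alpha\in\Ext_R^t(k,C)$ is nonzero for some $\nu\in\Ext_R^{t-s}(N,C)$. The module $N$ is \emph{$C$-detectable} if some $\alpha$ is detected by $C$. It is \emph{strongly $C$-detectable} if every nonzero $\alpha$ is.
\end{definition}

For $t=0$, detectability says that some map $N\to C$ does not kill the socle of $N$.

\begin{lemma}\label{lem:RC}
A (strongly) $R$-detectable module is (strongly) $C$-detectable.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:rho} to the pair $(C,C)$. The map $R\to C^{\oplus\mu}$ given by a minimal generating set of $C$ is injective on $\Ext_R^t(k,-)$. So each nonzero element of $\Ext_R^t(k,R)$ survives under some map $R\to C$.
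\end{proof}

\begin{proposition}\label{prop:hull}
Let $0\to N\to X\to Y\to0$ be exact, with $\depth(N)\le t\le\depth(Y)$ and $\Cpd(X)<\infty$. Then $N$ is strongly $C$-detectable.
\end{proposition}

\begin{proof}
Put $s:=\depth(N)$ and $g:=t-s$. Since $\Ext_R^{s-1}(k,Y)=0$, the map $\Ext_R^s(k,N)\to\Ext_R^s(k,X)$ is injective. Also $\depth(X)\ge s$, so $X\simeq C\otimes_RP$ for a minimal complex $P$ with $P_j=0$ for $j>g$. By \eqref{eq:K}, the projection $P\to P_g[g]$ induces an isomorphism $\Ext_R^s(k,X)\cong\Ext_R^t(k,C\otimes_RP_g)$. Therefore the components of the composite $N\to X\to(C\otimes_RP_g)[g]$ detect all nonzero elements of $\Ext_R^s(k,N)$.
\end{proof}

\begin{para}\label{para:ex}
Proposition~\ref{prop:hull} applies to a nonzero module $N$ in each of the following cases. For (3) and (4), the required sequence is the hull constructed by Auslander and Buchweitz \cite[Thm.~1.1]{AB89}, in which $Y$ is totally reflexive, respectively maximal Cohen-Macaulay.
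\begin{enumerate}[(1)]
\item If $\Cpd(N)<\infty$, then $N$ is strongly $C$-detectable. Here $Y=0$.
\item If $N\cong F\oplus\Omega Y$ with $F$ free and $\depth(N)=t\le\depth(Y)$, then $N$ is strongly $R$-detectable.
\item If $\gdim_R(N)<\infty$, then $N$ is strongly $R$-detectable.
\item If $R$ is Cohen-Macaulay with canonical module $\omega$, then $N$ is strongly $\omega$-detectable.
\end{enumerate}
\end{para}

\section{Finite $C$-projective dimension of Hom and vanishing of Ext}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $M,N$ be nonzero modules with $\Cpd(\Hom_R(M,N))<\infty$ and $\Ext_R^{1\le i\le t}(M,N)=0$. Then $M$ is free if and only if $N$ is $C$-detectable, and in that case $\Cpd(N)<\infty$. If $N$ is $R$-detectable, then $M$ is free and $C\cong R$.
\end{theorem}

\begin{proof}
Put $H:=\Hom_R(M,N)$. If $M$ is free, then $N$ is a direct summand of $H$. So $\Cpd(N)<\infty$, and $N$ is $C$-detectable by \ref{para:ex}.(1).

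Conversely, put $s:=\depth(N)$ and $g:=t-s$, and choose $\alpha\in\Ext_R^s(k,N)$ and $\nu\in\Ext_R^g(N,C)$ with $\nu\alpha\ne0$. Let $F$ and $P$ be the minimal free resolutions of $M$ and $\Hom_R(C,H)$. Put $G:=F^*[g]$, so that $G^0=F_g^*$ and $G^1=F_{g+1}^*$. In the derived category, form the composite
\[
u\colon\ C\otimes_RP\simeq H\longrightarrow N\otimes_RF^*\xrightarrow{\ \nu\otimes1\ }C\otimes_RG.
\]
By \ref{para:fox}, we have $u=1\otimes\psi$ for a chain map $\psi\colon P\to G$. We describe the image of $\Ext_R^t(k,u)$ in two ways.

First, $\rho^t$ is surjective by Lemma~\ref{lem:rho}. Its image therefore contains $\alpha\otimes\phi$ for every $\phi\in\ov{F_g^*}$. Hence the image of $\Ext^t_R(k,u)$ contains $\nu\alpha\otimes\phi$ for every $\phi\in\ov{G^0}$. Second, the naturality of \eqref{eq:K} shows that this image equals
\[
\bigoplus_j\Ext_R^{t-j}(k,C)\otimes_k\ov\psi\big(\ov{P^j}\big).
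\]
Since $\nu\alpha\neq0$, the map $\ov{P^0}\to\ov{G^0}$ is surjective. By Nakayama's lemma, so is $\psi^0\colon P^0\to G^0$.

As $P^1=0$ and $\psi$ is a chain map, the differential $G^0\to G^1$ is zero. Thus $F_{g+1}\to F_g$ is zero, and minimality gives $F_{g+1}=0$. So $q:=\pd_R(M)\le g\le t$. Nakayama's lemma also gives $\Ext_R^q(M,N)\ne0$. Hence $q=0$, and $M$ is free.

Finally, let $N$ be $R$-detectable. By Lemma~\ref{lem:RC} and the above, $M$ is free and $\Cpd(N)<\infty$. Then $\pd_R\Hom_R(C,N)<\infty$ and $\Ext_R^{>0}(C,N)=0$. Apply what has been proved to the pair $(C,N)$ and the semidualizing module $R$. It shows that $C$ is free, that is, $C\cong R$.
\end{proof}

The case $C=\omega$ answers Question~\ref{qGT}.

\begin{corollary}\label{cor:GT}
Let $d:=\dim(R)$, and let $M,N$ be nonzero modules with $\Ext_R^{1\le i\le d}(M,N)=0$. Then $\id_R\Hom_R(M,N)<\infty$ if and only if $M$ is free and $\id_R(N)<\infty$.
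\end{corollary}

\begin{proof}
Only the forward implication needs proof. Some $\Ext^i_R(M,N)$ with $i\le\depth(N)\le d$ is nonzero, so $\Hom_R(M,N)\ne0$. By Bass' conjecture \cite[9.6.2 and 9.6.4]{BH93}, the ring $R$ is Cohen-Macaulay. After completing, it has a canonical module. Now combine \ref{para:sd}, \ref{para:ex}.(4) and Theorem~\ref{thm:main}.
\end{proof}

Using \ref{para:ex}.(3) instead, we get the following. It was known for $\gdim_R(N)=0$ by \cite{DG}.

\begin{corollary}
Let $M,N$ be nonzero modules with $\gdim_R(N)<\infty$ and $\Ext_R^{1\le i\le t}(M,N)=0$. If $\Cpd(\Hom_R(M,N))<\infty$, then $M$ is free, $\pd_R(N)<\infty$, and $C\cong R$.
\end{corollary}

We turn to the case of $t-1$ vanishing Ext modules.

\begin{lemma}\label{lem:top}
Suppose that $H:=\Hom_R(M,N)$ is nonzero, $\Cpd(H)<\infty$, $\depth(N)\ge t$, and $\Ext_R^{1\le i\le t-1}(M,N)=0$. Then $H\cong C^{\oplus n}$ for some $n\ge1$, and $\depth(N)=t$. Moreover, for some $x\in M$ the evaluation map $\mathrm{ev}_x\colon H\to N$ is nonzero on $\Ext_R^t(k,-)$.
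\end{lemma}

\begin{proof}
By Lemma~\ref{lem:rho}, the map $\rho^i$ is injective for $i\le t$. For $i<t$ its target is zero. So $\depth(H)\ge t$, and $\Cpd(H)=0$ by \ref{para:min}. Now $\Ext_R^t(k,H)\ne0$ embeds in $\Ext_R^t(k,\Hom_R(F_0,N))$, which gives the remaining assertions.
\end{proof}

\begin{theorem}\label{thm:t-1}
Let $N$ be a strongly $C$-detectable module of depth $t$. Suppose that $\Hom_R(M,N)$ is nonzero of finite $C$-projective dimension, and that $\Ext_R^{1\le i\le t-1}(M,N)=0$. Then $N$ is a direct sum of copies of $C$, and $M\cong t(M)\oplus R^{\oplus r}$ with $r\ge1$. If $N$ is also $R$-detectable, then $C\cong R$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:top} and strong detectability, there are $j\colon C\to\Hom_R(M,N)$, $x\in M$ and $\nu\colon N\to C$ such that $\nu\circ\mathrm{ev}_x\circ j$ is nonzero on $\Ext_R^t(k,C)$. This element of $\End_R(C)=R$ is therefore a unit. So the linear map $M\to R$ given by $y\mapsto\nu\circ\mathrm{ev}_y\circ j$ is surjective, and $M$ has a nonzero free summand.

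Write $M=M'\oplus R^{\oplus r}$, where $r\ge 1$ and $M'$ has no nonzero free summand. The same argument applied to $M'$ shows that $\Hom_R(M',N)=0$. Thus $\Hom_R(M,N)\cong N^{\oplus r}$. So $\Cpd(N)<\infty$, and $N$ is a direct sum of copies of $C$ because $\depth(N)=t$. From $\Hom_R(M',C)=0$ and $\Ass(C)=\Ass(R)$ we see that $M'$ is torsion, so $M'=t(M)$. The last assertion is Theorem~\ref{thm:main} for the pair $(R,N)$.
\end{proof}

Theorem~\ref{DG} follows from this by Lemma~\ref{lem:top}, \ref{para:ex}.(2) and Lemma~\ref{lem:RC}.

\begin{example}\label{ex:sharp}
(1) Let $t\ge1$, $M=R\oplus k$ and $N=C$. Then $\Hom_R(M,N)\cong C$ and $\Ext_R^{1\le i\le t-1}(M,N)=0$, but $M$ is not free. So $t$ cannot be lowered in Theorem~\ref{thm:main}, nor in Theorem~\ref{thm:rank} below.

(2) The depth condition in Theorem~\ref{thm:t-1} cannot be omitted. Let $R=k[[x,y]]/(xy)$ and $M=R/(x+y)$, and let $N$ be the Matlis dual of $R/\fm^2$. Here $t=1$, and $N$ is strongly $R$-detectable since $R$ is Gorenstein. As $\fm^2\subseteq(x+y)$, the module $\Hom_R(M,N)\cong R/(x+y)$ has finite projective dimension. However, $\fm^2\cong\fm$, so $\pd_R(R/\fm^2)=\infty$, and hence $\pd_R(N)=\infty$.
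\end{example}

\section{Modules having a rank}\label{sec:rank}

Let $Q$ be the total ring of fractions of $R$. A module $M$ has \emph{rank} $a$ if $M_Q:=M\otimes_RQ$ is free of rank $a$. We will compare the interchange of the factors of $M\otimes_RM$ over $Q$ and over $k$. In rank one, this is akin to the exterior square arguments of \cite{LMS}. Higher rank requires an Azumaya algebra.

\begin{theorem}\label{thm:rank}
Let $M$ be a nonzero module having a rank, and let $N$ be a module of depth $t$. If $\Cpd(\Hom_R(M,N))<\infty$ and $\Ext_R^{1\le i\le t}(M,N\oplus C)=0$, then $M$ is free and $N$ is a direct sum of copies of $C$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:rho}, the module $H:=\Hom_R(M,N)$ has depth $t$. So we may identify $H=C^{\oplus n}$ with $n\ge1$. Let $a$ be the rank of $M$, which is positive as $H_Q\ne0$, and let $m$ be its minimal number of generators. It suffices to prove that $a=m$. Indeed, a surjection $R^{\oplus m}\to M$ is then bijective over $Q$, hence bijective, and $N$ is a summand of $H$.

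Put $L:=\Hom_R(M,C)$ and
\[
G:=\Hom_R(M\otimes_RM,N)=\Hom_R(M,H)=L^{\oplus n}.
\]
Let $\tau$ be the involution of $G$ that interchanges the two copies of $M$. We compute in two ways the rank of $1-\tau$ on the vector space $T:=\Ext_R^t(k,G)$. Note that in every characteristic, $1$ minus the interchange has rank $\binom r2$ on $k^r\otimes_kk^r$.

\emph{Step 1.} Apply Lemma~\ref{lem:rho} to the pairs $(M,H)$ and $(M,N)$. Both inclusions in
\[
G\subseteq\Hom_R(F_0,H)\subseteq\Hom_R(F_0\otimes_RF_0,N)
\]
induce isomorphisms on $\Ext_R^t(k,-)$, and their composite commutes with the interchange. So $T\cong k^m\otimes_kk^m\otimes_k\Ext_R^t(k,N)\neq0$, with $\tau$ interchanging the first two factors. Hence
\begin{equation}\label{eq:m}
\frac{\rank(1-\tau)}{\dim_kT}=\frac{m-1}{2m}.
\end{equation}

\emph{Step 2.} We show that $E:=\End_R(L)$ is Azumaya of rank $a^2$ over its center $S$. Put $V:=\Hom_Q(M_Q,Q)\cong Q^{\oplus a}$. Then $L_Q=V\otimes_QC_Q$ and $E_Q=\End_Q(V)$. As $L$ is torsion-free, $E\subseteq E_Q$ and $S=E\cap Q$.

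The algebra $E_Q$ acts on $H_Q=V\otimes_QN_Q$ through $V$. This gives a $Q$-algebra map
\[
\iota\colon E_Q\longrightarrow\End_Q(H_Q)=\Mat_n(Q).
\]
We have $\tau\in\End_R(G)=\Mat_n(E)$. On $G_Q=V\otimes_QV\otimes_QN_Q$, the diagonal matrix $eI_n$ acts through the first copy of $V$, the matrix $\iota(e)$ acts through the second, and $\tau$ interchanges the two. Thus
\begin{equation}\label{eq:conj}
\tau\,(eI_n)\,\tau^{-1}=\iota(e)\qquad\text{for all }e\in E.
\end{equation}
In particular, $\iota(E)\subseteq\Mat_n(E)\cap\Mat_n(Q)=\Mat_n(S)$.

Let $\fn$ be a maximal ideal of $S$, and put $\kappa:=S/\fn\subseteq E/\fn E$. Read \eqref{eq:conj} in $\Mat_n(E/\fn E)$. If $e$ lies in a proper two-sided ideal $I$ of $E/\fn E$, then $\iota(e)\in\Mat_n(I)\cap\Mat_n(\kappa)=0$, so $e=0$. If $e$ is central, then $eI_n=\iota(e)$, so $e\in\kappa$. Hence $E/\fn E$ is central simple over $\kappa$, and $E$ is Azumaya by \ref{para:Az}.(1). Its rank is $a^2$ because $S\subseteq Q$ and $E_Q\cong\Mat_a(Q)$.

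\emph{Step 3.} Let $\gamma$ be the Goldman element of $E$. The elements $(1\otimes\iota)(\gamma)$ and $\tau$ of $E\otimes_S\Mat_n(S)=\Mat_n(E)$ agree over $Q$, so they are equal. Put $Z:=\Ext_R^t(k,L)$. Then $T=Z\otimes_SS^{\oplus n}$ is a tensor product of two $E$-modules, the second via $\iota$, and $\tau$ acts on it as $\gamma$.

Let $k'$ be an algebraic closure of $k$, and put $S':=S\otimes_Rk'$. By \ref{para:Az}.(2), we have $E\otimes_Rk'\cong\Mat_a(S')$. Morita equivalence gives $S'$-modules $Z_1,Z_2$ with $Z\otimes_kk'\cong k'^a\otimes_{k'}Z_1$ and $S'^{\oplus n}\cong k'^a\otimes_{k'}Z_2$. Therefore
\[
T\otimes_kk'\cong k'^a\otimes_{k'}k'^a\otimes_{k'}(Z_1\otimes_{S'}Z_2),
\]
and $\tau$ interchanges the first two factors by \ref{para:Az}.(3). So the ratio in \eqref{eq:m} also equals $(a-1)/2a$. Hence $a=m$.
\end{proof}

Over a domain every module has a rank, so we obtain the following criterion.

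\begin{corollary}
Let $R$ be a local domain, $M\ne0$ and $\depth(N)=t$. Then $M$ and $N$ are both free if and only if $\pd_R\Hom_R(M,N)<\infty$ and $\Ext_R^{1\le i\le t}(M,N\oplus R)=0$.
\end{corollary}

The vanishing of $\Ext^i_R(M,R)$ is needed here, as $M=N=\omega$ shows over a non-Gorenstein Cohen-Macaulay domain.

\section{Finite projective dimension of End and the Auslander-Reiten conjecture}\label{sec:end}

We first show that only $C=R$ can occur for an endomorphism ring. The second assertion below answers \cite[Ques.~2.18]{GT21}. The splitting in the proof is adapted from the special case treated in \cite[Sec.~3]{GT21}.

\begin{proposition}\label{prop:alg}
Let $R$ be local, $C$ semidualizing, and $\Lambda$ a nonzero module-finite $R$-algebra. If $\Cpd(\Lambda)<\infty$, then $C\cong R$. In particular, $R$ is Gorenstein if $\id_R\End_R(M)<\infty$ for some $M\ne0$.
\end{proposition}

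\begin{proof}
By \ref{para:fox}, the complex $\RHom_R(\Lambda,\Lambda)$ is perfect. Left multiplication and evaluation at $1$ give morphisms $\Lambda\to\RHom_R(\Lambda,\Lambda)\to\Lambda$ whose composite is the identity. So $\pd_R(\Lambda)<\infty$, and $\Lambda$ is $R$-detectable by \ref{para:ex}.(1). Theorem~\ref{thm:main} for the pair $(R,\Lambda)$ gives $C\cong R$. For the second assertion, $R$ is Cohen-Macaulay by Bass' conjecture, so we may complete and take $C=\omega$.
\end{proof}

\begin{para}\label{para:DG}
Let $R$ be local, $M\ne0$ and $\Lambda:=\End_R(M)$. Assume that $p:=\pd_R(\Lambda)<\infty$ and $\Ext_R^{1\le i\le t}(M,M)=0$. Lemma~\ref{lem:rho} gives
\[
\depth(M)=\depth(\Lambda)=t-p.
\]
Let $K$ be a free resolution of $k$ which is a graded-commutative DG $R$-algebra with finitely generated components \cite{Ta57}. Then $A:=\HH(K\otimes_R\Lambda)=\Tor^R(k,\Lambda)$ is a graded $k$-algebra with $A_0=\Lambda/\fm\Lambda$ and $A_p\ne0$. Put
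\begin{align*}
U&:=\HH(K\otimes_RM),& V&:=\HH\Hom_R(K,M),\\
W&:=\HH\Hom_R(K,R),& B&:=\HH\Hom_R(K,\Lambda).
\end{align*}
Then $U$ and $V$ are graded left $A$-modules, and $B$ is a graded $A$-bimodule. An element of $A_j$ maps $U_i$ to $U_{i+j}$ and $V^i$ to $V^{i-j}$. Moreover, $U_i=0$ for $i<0$, $V^i=0$ for $i<t-p$, and $W^t\ne0$.
\end{para}

\begin{lemma}\label{lem:bimod}
In the situation of {\rm\ref{para:DG}}, the following hold.
\begin{enumerate}[\rm(1)]
\item The map $W\otimes_kA\to B$, $\sigma\otimes x\mapsto\sigma x$, is bijective, and $x\sigma=(-1)^{|x||\sigma|}\sigma x$ for homogeneous $x$ and $\sigma$.
\item There is a map of graded $A$-bimodules $\beta\colon B\to\Hom_k(U,V)$ such that $B^i\to\bigoplus_a\Hom_k(U_a,V^{i-a})$ is bijective for all $i\le t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\HH(K)=k$ is a field, a semifree DG $K$-module $X$ is homotopy equivalent to a direct sum of shifts of $K$. Hence, for any DG $K$-module $Y$, the K\"unneth maps
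\[
\HH(Y)\otimes_k\HH(X)\to\HH(Y\otimes_KX)\quad\text{and}\quad\HH\Hom_K(X,Y)\to\Hom_k(\HH(X),\HH(Y))
\]
are bijective.

(1) Let $P$ be a finite free resolution of $\Lambda$. The map
\[
\Hom_R(K,R)\otimes_K(K\otimes_RP)\cong\Hom_R(K,P)\longrightarrow\Hom_R(K,\Lambda)
\]
is a quasi-isomorphism, which gives the bijection. The commutation rule holds because $K$ is graded-commutative and the image of $R$ is central in $\Lambda$.

(2) Adjunction gives an isomorphism
\[
\Hom_R(K,\Lambda)\cong\Hom_K(K\otimes_RM,\Hom_R(K,M))
\]
of DG bimodules over $K\otimes_R\Lambda$. Define $\beta$ by sending the class of a chain map to the map it induces in homology. Let $F$ be the minimal free resolution of $M$. Composing with the quasi-isomorphism $K\otimes_RF\to K\otimes_RM$ identifies $\beta$ with
\[
B\longrightarrow\HH\Hom_K(K\otimes_RF,\Hom_R(K,M))=\HH\Hom_R(K,\Hom_R(F,M)).
\]
This is the map $\rho$ of Lemma~\ref{lem:rho}, which is bijective in degrees $\le t$.
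\end{proof}

\begin{theorem}\label{thm:Az}
Let $R$ be local and $M\ne0$. If $\Cpd(\End_R(M))<\infty$ for some semidualizing $C$, and $\Ext_R^{1\le i\le t}(M,M)=0$, then $C\cong R$, $\depth(M)=t$, and $\End_R(M)$ is an Azumaya $R$-algebra. Moreover, there are a local, essentially \'etale extension $R\to R'$ and a $t$-semidualizing $R'$-module $D$ with $M\otimes_RR'\cong D^{\oplus r}$ for some $r\ge1$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:alg}, we have $C\cong R$, so we are in the situation of \ref{para:DG}.

\emph{Step 1: $p=0$.} The claim is that $\depth(M)=t$. The hypotheses pass to the completion and to direct summands of $M$. So in this step we may assume that $R$ is complete and $M$ is indecomposable. Then $\Lambda$ and $A_0$ are local rings.

Choose a linear form $\ell\colon W\to k$ that is nonzero on $W^t$ and zero in all other degrees. By Lemma~\ref{lem:bimod}.(1), the map $\pi:=\ell\otimes1\colon B\to A$ satisfies $\pi(B^t)=A_0$, and
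\[
\pi(bx)=\pi(b)x,\qquad\pi(xb)=\pm x\pi(b)
\]
for homogeneous $x\in A$ and $b\in B$. By Lemma~\ref{lem:bimod}.(2), the space $B^t$ is the direct sum of the preimages of the spaces $\Hom_k(U_a,V^{t-a})$. Since $A_0$ is local, one of these preimages contains an element $b$ for which $\pi(b)$ is a unit.

Take $0\ne h\in A_p$. Then $hb$ and $bh$ are nonzero elements of $B^{t-p}$. So
\[
0\ne\beta(hb)\in\Hom_k(U_a,V^{t-a-p})\quad\text{and}\quad0\ne\beta(bh)\in\Hom_k(U_{a-p},V^{t-a}).
\]
The first forces $t-a-p\ge t-p$, that is, $a=0$. The second forces $a\ge p$. Hence $p=0$.

\emph{Step 2: $\Lambda$ is Azumaya.} We return to the given $R$ and $M$. Now $\Lambda$ is free and $A=\Lambda/\fm\Lambda$. Put $e:=\dim_kW^t\ge1$ and $U':=\Hom_k(U_0,k)$. In degree $t$, Lemma~\ref{lem:bimod} gives an isomorphism of $A$-bimodules
\[
A^{\oplus e}\cong V^t\otimes_kU'.
\]
Restricting to each side shows that $V^t$ is a projective left $A$-module and $U'$ is a projective right $A$-module. Therefore $A$ is a projective bimodule, that is, a separable $k$-algebra.

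If $z\in A$ is central, then $z\otimes1=1\otimes z$ on $V^t\otimes_kU'$. So $z$ acts on $V^t$ as a scalar $c\in k$. Then $z-c$ annihilates $A^{\oplus e}$, and $z=c$. Thus $A$ is central simple, and $\Lambda$ is Azumaya by \ref{para:Az}.(1).

Finally, choose $R'$ with $\Lambda\otimes_RR'\cong\Mat_r(R')$. The matrix units decompose $M\otimes_RR'$ as $D^{\oplus r}$ with $\End_{R'}(D)\cong R'$. The vanishing of Ext passes to $D$ by flatness.
\end{proof}

Combining our three theorems gives a freeness criterion that involves only the associated primes and finitely many Ext modules.

\begin{corollary}\label{cor:local}
Let $R$ be local, and let $M$ satisfy $\pd_R\End_R(M)<\infty$ and $\Ext_R^{1\le i\le t}(M,M\oplus R)=0$. If $M_\fp$ is torsionless for every $\fp\in\Ass(R)$, then $M$ is free.
\end{corollary}

\begin{proof}
Assume $M\ne0$. By Theorem~\ref{thm:Az}, $\depth(M)=t$ and $\End_R(M)$ is free, of rank $n\ge1$ say. Let $\fp\in\Ass(R)$. Then $R_\fp$, $\End_{R_\fp}(M_\fp)$ and $M_\fp$ all have depth zero. As $M_\fp$ embeds in a free module, it is $R_\fp$-detectable by Proposition~\ref{prop:hull}. By Theorem~\ref{thm:main} it is free, necessarily of rank $\sqrt n$. This number does not depend on $\fp$, so $M$ has a rank \cite[1.4.3]{BH93}. Now apply Theorem~\ref{thm:rank} with $N=M$ and $C=R$.
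\end{proof}

\begin{corollary}\label{cor:ARC}
Let $M$ be a module over a ring $R$ with $\pd_R\End_R(M)<\infty$ and $\Ext_R^{>0}(M,M\oplus R)=0$. If $M_\fp$ is torsionless for every $\fp\in\Ass(R)$, then $M$ is projective. In particular, this holds whenever $R$ is generically Gorenstein, for instance reduced.
\end{corollary}

\begin{proof}
Apply Corollary~\ref{cor:local} at each prime ideal. If $\fp\in\Ass(R)$ and $R_\fp$ is Gorenstein, then $R_\fp$ is self-injective, so all its modules are torsionless.
\end{proof}

Over a local ring of depth zero, a module of finite G-dimension is torsionless. So Corollary~\ref{cor:ARC} contains \cite[Cor.~6.9.(2)]{DG}. The next result identifies exactly what is left.

\begin{corollary}\label{cor:equiv}
The following statements are equivalent.
\begin{enumerate}[\rm(1)]
\item Conjecture~{\rm\ref{ARC}} holds over every ring $R$ for all modules $M$ with $\pd_R\End_R(M)<\infty$.
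\item Over every local ring $R$ of depth zero, each semidualizing module $D$ with $\Ext_R^{>0}(D,R)=0$ is free.
\end{enumerate}
\end{corollary}

\begin{proof}
Statement (2) is a special case of (1). Assume (2), and let $M$ be as in (1) with $\Ext_R^{>0}(M,M\oplus R)=0$. By Corollary~\ref{cor:ARC}, we may suppose that $R$ is local of depth zero and $M\ne0$. Write $M\otimes_RR'\cong D^{\oplus r}$ as in Theorem~\ref{thm:Az}. Then $\depth(R')=0$, the module $D$ is semidualizing, and $\Ext_{R'}^{>0}(D,R')=0$. So $D$ is free, and $M$ is free by faithfully flat descent.
\end{proof}

\section{An application to $1$-semidualizing modules and the divisor class group}\label{sec:cl}

For a normal domain $R$, the classes of the $1$-semidualizing modules form a subset $\fS^1_0(R)$ of $\cl(R)$. Se asked whether this subset is always a subgroup \cite[Ques.~5.2]{Se}. By \cite[Thm.~7.12]{DG}, it is one if $R$ satisfies $(S_3)$ and is Gorenstein in codimension two. The general answer is negative, even for Cohen-Macaulay rings. The example below needs only the case of Theorem~\ref{thm:t-1} that is already in \cite{DG}.

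\begin{proposition}
Let $R=\mathbb{C}[[x^3,x^2y,xy^2,y^3]]$. Then $\fS_0^1(R)$ is not a subgroup of $\cl(R)$.
\end{proposition}

\begin{proof}
The ring $R$ is a non-Gorenstein normal domain of dimension two. For $j=1,2$, let $M_j\subseteq\mathbb{C}[[x,y]]$ consist of the series whose terms have degree congruent to $j$ modulo $3$. These modules have depth two, and $\cl(R)=\{[R],[M_1],[M_2]\}$. The set $\fS_0^1(R)$ contains the distinct classes $[R]$ and $[\omega]$.

There is an exact sequence $0\to M_2\to R^{\oplus2}\to M_1\to0$, whose first map is $h\mapsto(yh,-xh)$. By Proposition~\ref{prop:hull}, the module $M_2$ is strongly $R$-detectable. It is not free, so it is not $1$-semidualizing, by Theorem~\ref{thm:t-1}. Hence $\fS_0^1(R)$ has exactly two elements, in a group of order three.
\end{proof}

\end{document}
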